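\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6.3in,8.6in},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbf G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Fujita exponent at the bottom of the spectrum]{Blow-up versus global existence at the bottom of the spectrum: the sharp exponent $3/2$ for nonamenable coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grillo, Meglioli and Punzo showed that, on manifolds whose spectrum has a positive bottom $\lambda_1$, the existence of positive global solutions to $u_t=\Delta u+f(u)$ is governed by the sign of $f'(0)-\lambda_1$. We study the threshold case, whose model is $f(u)=\lambda_1u+u^p$. On the hyperbolic space global solutions then exist for every $p>1$. We show that this is not a general feature of negative curvature: there is a hyperbolic surface, regularly covering a closed one, on which $\lambda_1>0$ and all positive solutions blow up whenever $1<p\le3/2$. We also show that this is the worst possible case. On every nonamenable regular covering of a closed Riemannian manifold, whatever its dimension, curvature and deck group, small data yield global solutions as soon as $p>3/2$.
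\end{abstract}

\maketitle

\section{Introduction}

This paper concerns nonnegative solutions of the problem
\begin{equation}\label{prob}
\begin{cases}
u_t=\Delta u+f(u)&\text{in } M\times(0,T),\\
u=u_0\ge0&\text{in } M\times\{0\},
\end{cases}
\end{equation}
on a complete noncompact Riemannian manifold $M$ of dimension $N$, when $f'(0)$ equals the bottom $\lambda_1(M)$ of the $L^2$ spectrum of $-\Delta$. The model equation is
\begin{equation}\label{model}
u_t=\Delta u+\lambda_1(M)\,u+u^p,\qquad p>1.
\end{equation}
On $\mathbb R^N$ this is Fujita's equation, for which by \cite{F,H,KST}:
\begin{enumerate}[a)]
\item all nontrivial solutions blow up in finite time if $p\le1+2/N$;
\item small solutions are global if $p>1+2/N$.
\end{enumerate}

On the hyperbolic space $\mathbb H^N$ there is no such dichotomy. Indeed $U=e^{-\lambda_1(M)t}u$ solves
\begin{equation}\label{bpt}
U_t=\Delta U+e^{\alpha t}U^p,\qquad p=1+\alpha/\lambda_1(M),
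\end{equation}
which is the critical case of the problem of Bandle, Pozio and Tesei \cite{BPT}. Their results, completed by Wang and Yin \cite{WY}, give global solutions on $\mathbb H^N$ for every $\alpha>0$, that is, for every $p>1$. See \cite{Pu,GKM} for Cartan--Hadamard manifolds on which suitable barriers are available.

General manifolds with $\lambda_1(M)>0$ were considered by Grillo, Meglioli and Punzo \cite{GMP}. If $M$ is stochastically complete and $f$ is convex and increasing, with $f(0)=0$, $1/f$ integrable at infinity and $f'(0)>\lambda_1(M)$, they prove that all nontrivial solutions blow up. If instead $f(s)\le\lambda_1(M)s$ near $0$ and a Faber--Krahn inequality holds, they prove that small data in $L^1\cap L^\infty$ give global solutions. A strictly convex $f$ with $f'(0)=\lambda_1(M)$ is covered by neither statement. The recent general criteria of \cite{CFL,MP}, which go back to \cite{We}, require for \eqref{bpt} that $(e^{\lambda_1(M)t}\|e^{t\Delta}u_0\|_\infty)^{p-1}$ be integrable in time. Even on $\mathbb H^N$ this holds only for $p>5/3$.

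\medskip
Our aim is to determine how far a spectral gap rules out the Fujita phenomenon for \eqref{model}. Some homogeneity is needed, since under the hypotheses of \cite{GMP} alone all solutions may blow up for every $p$ (see Section \ref{last}). We assume only the following:
\begin{itemize}
\item $M$ is a regular Riemannian covering of a closed manifold, and $\lambda_1(M)>0$.
\end{itemize}
By Brooks' theorem \cite{Br}, the second condition means that the deck group is nonamenable. Such manifolds are stochastically complete and satisfy the Faber--Krahn inequality. They include the universal covering of every closed manifold with nonamenable fundamental group, endowed with any metric.

In Theorem \ref{teo1} we show that \emph{this class contains a surface of constant curvature $-1$ on which all nontrivial solutions of \eqref{model} blow up for $1<p\le3/2$}. In Theorem \ref{teo2} we show that \emph{on every manifold of the class small solutions are global for $p>3/2$}. Thus the largest Fujita exponent in the class is that of $\mathbb R^4$. It is attained, and in the extremal example it belongs to the blow-up case.

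\medskip
Let us describe the methods and their antecedents. The example is inspired by Cartwright's discovery \cite{Ca} that, for some random walks on $\Z^d*\Z^d$ with $d\ge5$, the edge of the spectrum is governed by the abelian factors. In relatively hyperbolic groups this \emph{spectral degeneracy} cannot occur along virtually abelian parabolic subgroups of rank at most four \cite{DG}; see also \cite{DPT}. To reach the exponent $3/2$ we multiply $\Z^4$ by an infinite torsion group, and embed the product $H$ in an amalgam with lamplighter groups, in such a way that the torsion part slows returns by a logarithmic factor only. We then show that a fixed amount of the mass of $e^{t(\Delta+\lambda_1(M))}u_0$ stays, on average in time, near an orbit of $H$. One step is a variant of Haagerup's inequality \cite{Ha}.

Global existence rests on the fact that the Green function of $-\Delta-\lambda_1(M)$ belongs to $L^r$ at infinity for all $r>2$. For random walks on nonamenable groups, its finiteness is a theorem of Guivarc'h, see \cite[Theorem 7.8]{Wo}. Bounds for its square on spheres were obtained under hyperbolicity assumptions in \cite{GL,Go,LL}. As in those papers we exploit the supermultiplicativity of the Green function, but we replace hyperbolicity by a flux identity and a variance estimate which uses only $\lambda_1(M)>0$. This produces stationary supersolutions for powers $r>2$, and interpolation in time converts them into parabolic supersolutions for $p>3/2$.

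\medskip
Section \ref{prel} recalls the standard tools, and Section \ref{stat} contains the statements. Theorems \ref{teo1} and \ref{teo2} are proved, independently of each other, in Sections \ref{blow} and \ref{glob}. Section \ref{last} discusses what happens outside the class above.

\section{Preliminaries}\label{prel}

\subsection{Heat semigroup and Green operators}
By a \emph{covering} we mean a connected, noncompact, regular Riemannian covering $M$ of a closed manifold $M_0=\Gamma\backslash M$. It has bounded geometry. We denote its measure by $\mu$ and put
\[
\lambda=\lambda_1(M),\qquad L=-\Delta-\lambda,\qquad G_\eps=\int_0^\infty e^{-\eps t}e^{-tL}\,dt\quad(\eps\ge0).
\]
For $\eps>0$ the operator $G_\eps=(L+\eps)^{-1}$ has a positive symmetric kernel and norm $1/\eps$ on $L^2(M)$. For a function $F$ on $M$ and $\gamma\in\Gamma$ we write $F_\gamma=F\circ\gamma^{-1}$. We fix $0\le\chi\in C_c^\infty(M)$ with $\sum_\gamma\chi_\gamma=1$.

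We shall use the following standard facts; see \cite{Da,Gr} for background.
\begin{enumerate}[(F1)]
\item If $g>0$ and $|\Delta g|\le Ag$ on $M$, then $|\nabla g|\le Cg$, where $C$ depends only on $A$ and on the local geometry. This follows from the Harnack inequality and interior elliptic estimates.
\item $e^{t\Delta}$ maps $L^2$ to $L^\infty$ for $t>0$, and $\max_{\supp\chi_\gamma}e^{\Delta}F\le C\int\chi_\gamma e^{2\Delta}F\,d\mu$ for $F\ge0$, by the local parabolic Harnack inequality.
\item Let $V$ be bounded, $\mathcal A=-\Delta-V$, $w>0$ and $\mathcal Aw\ge F\ge0$. Then
\begin{equation}\label{gs}
\int(|\nabla\varphi|^2-V\varphi^2)\,d\mu\ge\int w^2|\nabla(\varphi/w)|^2\,d\mu\qquad\text{for }\varphi\in C_c^\infty(M),
\end{equation}
so that $\mathcal A\ge0$. By exhaustion and the maximum principle, $\int_0^\infty e^{-t\mathcal A}F\,dt\le w$. Likewise, a positive supersolution of $L+\eps$ which dominates $G_\eps\chi_\gamma$ on $\supp\chi_\gamma$ dominates it everywhere.
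\item (Davies' estimate.) For Lipschitz $\psi$, $\|e^\psi e^{-tL}e^{-\psi}\|_{L^2\to L^2}\le e^{t\|\nabla\psi\|_\infty^2}$.
\end{enumerate}

\subsection{On solutions}
Throughout, $f:[0,\infty)\to\mathbb R$ is locally Lipschitz with $f(0)=0$, and $0\le u_0\in C(M)\cap L^\infty(M)$. Solutions are classical, nonnegative and bounded on compact time intervals. Since $M$ has bounded geometry, the comparison principle holds in this class and \eqref{prob} has a unique maximal solution. Either it is \emph{global}, or its supremum becomes unbounded in finite time, in which case it \emph{blows up}.

\section{Statements of main results}\label{stat}

We begin with nonexistence of global solutions.

\begin{theorem}\label{teo1}
There is a regular covering $M$ of a closed hyperbolic surface of genus $8$, with $\lambda_1(M)>0$, having the following property. If $1<p\le3/2$, $c_0>0$ and
\[
f(s)\ge\lambda_1(M)s+c_0s^p\qquad\text{for all } s\ge0,
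\]
then the solution of \eqref{prob} blows up in finite time for every $u_0\not\equiv0$. For each $N\ge3$ the same holds on the product of $M$ with a flat torus of dimension $N-2$.
\end{theorem}

\begin{theorem}\label{teo2}
Let $M$ be any covering with $\lambda_1(M)>0$. Suppose that, for some $p>3/2$ and $C_0,s_0>0$,
\begin{equation}\label{upper}
f(s)\le\lambda_1(M)s+C_0s^p\qquad\text{for all } s\in[0,s_0].
\end{equation}
Then there is $\delta_0>0$ such that, if $\|u_0\|_1+\|u_0\|_\infty\le\delta_0$, the solution of \eqref{prob} is global and $\|u(t)\|_\infty\to0$ as $t\to\infty$.
\end{theorem}

Together with the blow-up theorem of \cite{GMP} recalled above, these results complete the alternative of that paper on coverings, and identify the regularity of $f$ which it requires.

\begin{corollary}
Let $M$ be a covering with $\lambda_1(M)>0$. Let $f$ be convex and increasing, with $1/f$ integrable at infinity, and of class $C^{1,\vartheta}$ near $0$ for some $\vartheta>1/2$. Then all nontrivial solutions of \eqref{prob} blow up if and only if $f'(0)>\lambda_1(M)$. The statement is false for $\vartheta=1/2$.
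\end{corollary}

For $p>3/2$ we can also decide the Fujita problem on all coverings, amenable or not.

\begin{corollary}\label{class}
Let $M$ be a covering with deck group $\Gamma$, and let $p>3/2$. All nontrivial solutions of \eqref{model} blow up if and only if $\Gamma$ has a finite index subgroup isomorphic to $\Z^d$, with $d\in\{1,2,3\}$ and $p\le1+2/d$.
\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
\item Equation \eqref{bpt} has positive global solutions on all nonamenable coverings when $\alpha>\lambda_1(M)/2$. On the surface of Theorem \ref{teo1} it has none when $0<\alpha\le\lambda_1(M)/2$. Hence the theorem of \cite{WY} does not extend from $\mathbb H^2$ to all nonamenable coverings of closed hyperbolic surfaces.
\item For $f(u)=e^{\beta u}-1$ the value $\beta=\lambda_1(M)$ is left undecided in \cite{GMP}. On every nonamenable covering it belongs to the global existence case.
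\end{itemize}
\end{remark}

\section{Finite time blow-up for all initial data}\label{blow}

The surface depends on a large parameter $R$. In this section $c,C$ denote positive constants independent of $R$, whereas $c_R,C_R$ may depend on $R$. None of them depends on $\eps$.

\subsection{Construction of the surface}
Let $\Lambda=(\bigoplus_\Z\Z/2\Z)\rtimes\Z$ be the lamplighter group, generated by the shift $a$ and the lamp $b$ at the origin. Let $K\subset\Lambda$ be the abelian subgroup generated by the lamps
\[
\kappa_j=a^{3^j}b\,a^{-3^j},\qquad j\ge1.
\]
Take three copies $\Lambda_i,K_i,a_i,b_i,\kappa_{i,j}$ $(i=1,2,3)$ of these objects, and define
\[
H=\Z^4\times K_1\times K_2\times K_3,\qquad
\Gamma=\big((H*_{K_1}\Lambda_1)*_{K_2}\Lambda_2\big)*_{K_3}\Lambda_3 .
\]
Let $H_j\subset H$ be generated by $\Z^4$ and the $\kappa_{i,l}$ with $l\le j$, so that $[H_j:\Z^4]=8^j$.

The group $\Gamma$ is generated by $\Z^4$ and the six elements $a_i,b_i$. It maps onto the free group on $a_1,a_2,a_3$, hence is nonamenable. Let $z:\Gamma\to\Z^4$ be the homomorphism which is the identity on $\Z^4$ and is trivial on each $\Lambda_i$. By Bass--Serre theory \cite{Se}, the graph $\mathcal T$ whose vertices are the cosets $\gamma H$ and $\gamma\Lambda_i$, and whose edges $\gamma K_i$ join $\gamma H$ to $\gamma\Lambda_i$, is a tree.

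Let $P$ be a closed oriented surface of genus two with twelve open discs removed. Label its boundary circles by $(s,\pm)$, where $s$ runs over the six elements $a_i,b_i$. Fix a metric on $P$ which is a product near the boundary, all circles having length one. The homology covering of the genus two surface restricts to a $\Z^4$-covering $\widehat P\to P$. As its fundamental domain we take a compact octagon $D$ with twelve holes.

The space $\Gamma\times_{\Z^4}\widehat P$ is a disjoint union of copies of $\widehat P$, which we call \emph{sheets}. It is tiled by the sets $\gamma D$, and two tiles $\beta D,\gamma D$ lie in the same sheet exactly when $\beta^{-1}\gamma\in\Z^4$. For every $\gamma$ and $s$, join the circle $(s,-)$ of $\gamma D$ to the circle $(s,+)$ of $\gamma sD$ by a flat cylinder $[0,R]\times S^1$, called a \emph{neck}. We do this equivariantly and respecting orientations.

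The result is a connected surface $M$, which is a regular $\Gamma$-covering of a closed surface $M_0$ of genus $8$. Its metric $\mathfrak g_0$ has bounded geometry, uniformly in $R$. Let $\Delta_0$ and $\nu$ be its Laplacian and area. \emph{We endow $M$ with the lift $\rho\,\mathfrak g_0$ of the hyperbolic metric in the conformal class of $M_0$.} Thus $\Delta=\rho^{-1}\Delta_0$ and $\mu=\rho\nu$, and $\lambda>0$ by \cite{Br}.

\begin{lemma}\label{conf}
Let $d$ be the $\mathfrak g_0$-distance from the union of the sheets. For large $R$,
\[
\lambda\rho\le CR^{-1}(1+d)^{-2}.
\]
\end{lemma}

\begin{proof}
Apply the Schwarz lemma in isothermal charts of fixed size, and to the Euclidean disc of radius $d(x)$ immersed in a neck around $x$. This gives $\rho\le C(1+d)^{-2}$. As $M_0$ has hyperbolic area $28\pi$, there is $r_0$ independent of $R$ such that $\{d\le r_0\}\subset M_0$ has hyperbolic area at least $1$.

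Consider the function equal to $(1-2d/R)_+$ on one sheet and the adjacent half-necks, and to zero elsewhere. Per tile, its Dirichlet integral, which is conformally invariant, is at most $C/R$. Its squared $L^2(\mu)$ norm per tile is at least $1/4$ if $R\ge4r_0$. Cutting it off along large cubes of $\Z^4$, we obtain $\lambda\le C/R$.
\end{proof}

The twelve oriented necks issuing from $\gamma D$ are labelled by the symbols $a_i^{\pm1},b_i^{\pm1}$, where $b_i$ and $b_i^{-1}$ count as different symbols. If such a neck $E$ has label $s$, we write $E^-=\gamma$ and $E^+=\gamma s$. A path \emph{crosses} $E$ when it runs inside $E$ from the initial circle to the terminal one. To this crossing we associate the two steps
\[
E^-H\longrightarrow E^-\Lambda_i\longrightarrow E^+H
\]
in $\mathcal T$, along the edges $E^-K_i$ and $E^+K_i$. Between consecutive crossings a path meets only one sheet. Hence a path from $\beta D$ to $\gamma D$ determines a finite walk in $\mathcal T$ from $\beta H$ to $\gamma H$.

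\subsection{Key estimates}
Let $0<\eps\le\lambda/2$ and $q=(\lambda-\eps)\rho$. Put
\[
v(t)=e^{-tL}(\rho^{-1}\mathbf 1_D),\qquad g=G_\eps(\rho^{-1}\mathbf 1_D),
\]
\[
m_t(\gamma)=\int_{\gamma D}v(t)\,d\nu,\qquad
k(\gamma)=\int_{\gamma D}g\,d\nu=\int_0^\infty e^{-\eps t}m_t(\gamma)\,dt .
\]
We write $k(S)=\sum_{\gamma\in S}k(\gamma)$ for $S\subset\Gamma$, and introduce the symmetric matrix $\G(\beta,\gamma)=k(\beta^{-1}\gamma)$.

Let $X_t$ be the diffusion generated by $\Delta_0$, and let $W_t=\exp\int_0^tq(X_s)\,ds$, which is nondecreasing. Then
\begin{equation}\label{FK}
-\Delta_0g_\gamma=qg_\gamma+\mathbf 1_{\gamma D},\qquad
g_\gamma(x)=\E_x\int_0^\infty W_t\mathbf 1_{\gamma D}(X_t)\,dt .
\end{equation}
The second formula gives $g_\gamma\ge c$ on $\gamma D$. So (F1) applies in the metric $\mathfrak g_0$, and
\begin{equation}\label{harn}
|\nabla_0\,g_\gamma|\le Cg_\gamma\ \text{ on } M,\qquad g_\gamma\le C\,\G(\beta,\gamma)\ \text{ on }\beta D .
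\end{equation}

\begin{lemma}\label{moment}
For $\theta\in\mathbb R^4$ with $|\theta|\le1$ and $t\ge0$,
\[
\sum_{h\in H}e^{\theta\cdot z(h)}m_t(h)\le C_R\,e^{C_R|\theta|^2t}.
\]
In particular $k(H)\le C_R/\eps$.
\end{lemma}

\begin{proof}
The function $\psi=\sum_\gamma(\theta\cdot z(\gamma))\chi_\gamma$ satisfies $|\nabla\psi|\le C_R|\theta|$, and $|\psi-\theta\cdot z(\gamma)|\le C_R$ on $\gamma D$. By (F4), the nonnegative matrix $e^{\theta\cdot z(\beta^{-1}\gamma)}m_t(\beta^{-1}\gamma)$ has norm at most $C_Re^{C_R|\theta|^2t}$ on $\ell^2(\Gamma)$. The same is true of its restriction to $\ell^2(H)$. On an abelian group, the norm of convolution by a nonnegative function equals the sum of that function.
\end{proof}

Next we show that each crossing of a neck costs a factor of order $1/R$. By \eqref{FK}, $\G(\beta,\gamma)$ is the total weight of the paths $X|_{[0,t]}$ going from $\beta D$ to $\gamma D$.

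\begin{lemma}\label{cross}
There is $\tau=C/R$ with the following property, for large $R$. The contribution to $\G(\beta,\gamma)$ of the paths which cross the oriented necks $E_1,\dots,E_n$ in this order, not necessarily consecutively, is at most
\[
\tau^n\,\G(\beta,E_1^-)\,\G(E_1^+,E_2^-)\cdots\G(E_n^+,\gamma).
\]
\end{lemma}

\begin{proof}
Let $T_E$ be the time at which the first crossing of $E$ is completed. By the strong Markov property and \eqref{harn}, it suffices to prove
\begin{equation}\label{one}
\E_x[W_{T_E};\,T_E<\infty]\le CR^{-1}g_{E^-}(x).
\end{equation}
Let $r\in[0,R]$ be the coordinate along $E$, so that $d=\min(r,R-r)$. Let $\bar q(r)$ be the bound for $q$ given by Lemma \ref{conf}. For large $R$ we have $\int_0^Rd(r)\bar q(r)\,dr\le CR^{-1}\log R\le1/2$. The Green function $\mathcal G(r,r')=(r\wedge r')(R-r\vee r')/R$ of the interval satisfies $\mathcal G(r,r')\,r'\le r\,d(r')$. Iteration therefore gives a solution of
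\[
y(r)=\frac rR+\int_0^R\mathcal G(r,r')\bar q(r')y(r')\,dr',\qquad 0\le y(r)\le\frac{2r}R.
\]
Since $-y''=\bar qy\ge qy$, the process $W_t\,y(r(X_t))$ is a supermartingale up to the exit time from $E$. As $y(R)=1$, paths which start on $\{r=1\}$ and leave $E$ through $\{r=R\}$ have total weight at most $2/R$ at that time.

Let $S_1<S_1'<S_2<S_2'<\cdots$ be the alternating hitting times of the circles $\{r=0\}$ and $\{r=1\}$. For $E$ to be crossed, after some $S_l'$ the path must reach $\{r=R\}$ before $\{r=0\}$. So the left side of \eqref{one} is at most
\[
\frac2R\sum_l\E_x[W_{S_l'};\,S_l'<\infty].
\]
On the other hand, after $S_l'$ the path reaches $\{r=0\}$ with probability at least $1/2$. It then spends an expected time at least $c$ in the tile $E^-D$ before hitting $\{r=1\}$ again. Since $W$ is nondecreasing,
\[
c\,\E_x[W_{S_l'};\,S_l'<\infty]\le\E_x\int_{S_l'}^{S_{l+1}'}W_t\mathbf 1_{E^-D}(X_t)\,dt .
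\]
Summing over $l$ and using \eqref{FK}, we get \eqref{one}.
\end{proof}

In what follows, convolutions are taken on the group $H$. The torsion part of $H$ is needed for the next lemma: with $\Z^4$ alone, the integral in its proof would diverge logarithmically.

\begin{lemma}\label{bubble}
There is $B=CR\ge1$ such that, for $i=1,2,3$ and $h\in H$,
\[
k(K_i)\le B^{1/2},\qquad\sum_{\kappa\in K_i}(k*k)(h\kappa)\le B .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{moment}, the function
\begin{equation}\label{phi}
\phi=k(H)^{-1}\sum_{h\in H}g_h
\end{equation}
is a positive $H$-invariant supersolution of $-\Delta_0-q$. It satisfies $|\nabla_0\phi|\le C\phi$ and $\int_{hD}\phi\,d\nu=1$ for $h\in H$. For $\varphi\in C_c^\infty(M)$ set
\[
Q(\varphi)=\int(|\nabla_0\varphi|^2-q\varphi^2)\,d\nu,\qquad F(h)=\int_{hD}\varphi\,d\nu .
\]
Thus $F(h)$ is the mean of $\varphi/\phi$ over $hD$ with respect to $\phi\,d\nu$.

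Let $s\in H$, and let $\ell\ge1$ bound the $\mathfrak g_0$-distance between $D$ and $sD$. Choose a chain of at most $C\ell$ balls $U_l$ of a fixed small radius, covering $D\cup sD$, in which consecutive balls overlap in area at least $c$. On each $hU_l$ we have $\phi\ge e^{-C\ell}$. The Poincar\'e inequality on these balls gives
\[
|F(hs)-F(h)|^2\le e^{C\ell}\sum_l\int_{hU_l}\phi^2|\nabla_0(\varphi/\phi)|^2\,d\nu .
\]
The translates of each $U_l$ are disjoint. Hence \eqref{gs} yields
\[
\sum_{h\in H}|F(hs)-F(h)|^2\le e^{C\ell}Q(\varphi).
\]
Let $\omega$ be a finitely supported function on $H$, and put $\omega'(h)=\omega(hs^{-1})-\omega(h)$. By the variational formula for the inverse of $-\Delta_0-q$,
\[
\langle k*\omega',\omega'\rangle=\sup_{\varphi\ne0}\frac{\big(\sum_h\omega'(h)F(h)\big)^2}{Q(\varphi)}\le e^{C\ell}\|\omega\|_2^2 .
\]
The Fourier transform $\hat k$ of $k|_H$ is continuous and nonnegative. So we have shown that
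\begin{equation}\label{ir}
|1-\xi(s)|^2\,\hat k(\xi)\le e^{C\ell}\qquad\text{for every character $\xi$ of }H .
\end{equation}
We may take $\ell=C$ when $s$ is a basis vector of $\Z^4$, and $\ell=CR\,3^j$ when $s=\kappa_{i,j}$.

Consider, say, $i=1$. The annihilator of $K_1$ is $K_1^\perp=\mathbb T^4\times\widehat K_2\times\widehat K_3$, which we endow with its Haar probability measure. For $\xi\in K_1^\perp$, let $\theta\in[-\pi,\pi]^4$ be its first component. Let $j(\xi)$ be the least $j$ such that $\xi(\kappa_{2,j})=-1$ or $\xi(\kappa_{3,j})=-1$. The event $j(\xi)=j$ is independent of $\theta$ and has probability at most $4^{1-j}$. By \eqref{ir},
\[
\int_{K_1^\perp}\hat k^2\,d\xi
\le C\sum_{j\ge1}4^{-j}\int_{[-\pi,\pi]^4}\min\big(|\theta|^{-4},e^{CR3^j}\big)\,d\theta
\le CR\sum_{j\ge1}\Big(\frac34\Big)^j=:B .
\]
By Poisson summation, $k(K_1)=\int_{K_1^\perp}\hat k\le B^{1/2}$ and $\sum_{\kappa\in K_1}(k*k)(h\kappa)\le\int_{K_1^\perp}\hat k^2\le B$.
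\end{proof}

Since $\tau B^{1/2}\le CR^{-1/2}$, we can now \emph{fix $R$} so large that
\begin{equation}\label{small}
4\tau B^{1/2}\le1/10 .
\end{equation}
The following estimate says that the bottom of the spectrum is attained along $H$.

\begin{lemma}\label{edge}
We have $k(H)\ge c_R/\eps$.
\end{lemma}

\begin{proof}
Root $\mathcal T$ at the vertex $\Lambda_1$. For a coset $Y$ of $H$, let $\pi(Y)\subset Y$ be the edge leading from $Y$ towards the root. It is a coset of some $K_i$. We use three operators on $\ell^2(\Gamma)$:
\begin{itemize}
\item $\Pi$ is multiplication by the indicator of $\bigcup_Y\pi(Y)$;
\item $\mathbf A(\beta,\gamma)$ is the number of oriented necks from $\beta D$ to $\gamma D$;
\item $\G_H(\beta,\gamma)$ equals $\G(\beta,\gamma)$ if $\beta H=\gamma H$, and is zero otherwise.
\end{itemize}
By the Schur test and Lemma \ref{bubble},
\begin{equation}\label{norms}
\|\mathbf A\|\le12,\qquad\|\G_H\|\le k(H),\qquad\|\Pi\G_H\|^2=\|\Pi\G_H^2\Pi\|\le B .
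\end{equation}

Take a path from $\beta D$ to $\gamma D$ and put $Y_0=\beta H$. As long as $Y_{l-1}\ne\gamma H$, let $E_l$ be the last neck crossed with $E_l^-\in Y_{l-1}$, and put $Y_l=E_l^+H$. We obtain distinct cosets $Y_0,\dots,Y_n=\gamma H$, and necks $E_1,\dots,E_n$ crossed in this order.

Let $m$ be maximal such that $E_l^-\in\pi(Y_{l-1})$ for all $1\le l\le m$. We claim that $E_l^+\in\pi(Y_l)$ for all $l>m$. Indeed, the walk in $\mathcal T$ defined by $E_{m+1},\dots,E_n$ starts from $Y_m$ away from the root, and never returns to $Y_m$. So every $Y_l$ with $l>m$ is a descendant of $Y_m$. Being visited only once, it is entered through the edge $\pi(Y_l)$.

Lemma \ref{cross} now gives the entrywise inequality
\[
\G\le\sum_{m,m'\ge0}(\tau\G_H\Pi\mathbf A)^m\,\G_H\,(\tau\mathbf A\Pi\G_H)^{m'} .
\]
By \eqref{small} and \eqref{norms}, $\|\G\|\le4k(H)$.

It remains to compare $\G$ with $G_\eps$. Since $G_\eps\chi\ge G_{\lambda/2}\chi\ge c_R\chi$, (F1) applies to $G_\eps\chi_\gamma$. Hence, on $\supp\chi_\beta$,
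\[
G_\eps\chi_\gamma\le C_R\int_{\beta D}G_\eps\chi_\gamma\,d\nu=C_R\int g_\beta\chi_\gamma\,d\mu\le C_R\,\G(\beta,\gamma).
\]
The positive function $\omega=\sum_{n\ge0}(2\|\G\|)^{-n}\G^n\delta_{\rm id}$ satisfies $\G\omega\le2\|\G\|\omega$. Therefore $F=\sum_\gamma\omega(\gamma)\chi_\gamma$ satisfies $G_\eps F\le C_R\|\G\|F$. The Schur test yields $1/\eps=\|G_\eps\|\le C_R\|\G\|\le C_R\,k(H)$.
\end{proof}

Our last estimate shows that the torsion part of $H$ is explored very slowly.

\begin{lemma}\label{tail}
For every $j\ge1$ we have $k(H\setminus H_j)\le k(H)^2e^{-3^j}$.
\end{lemma}

\begin{proof}
Take a path from $D$ to $hD$ with $h\in H\setminus H_j$, and split its walk in $\mathcal T$ into excursions from the vertex $H$. Displacements between excursions belong to $\Z^4\subset H_j$. So some excursion starts from a tile $h'D$ and ends in a tile $h'\kappa D$, with $h',\kappa\in H$ and $\kappa\notin H_j$.

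Let $h'\Lambda_i$ be the first vertex visited by this excursion, and let $E_1,\dots,E_n$ be those of its crossings which pass through that vertex. In a tree, a walk that leaves a vertex along an edge can only come back along the same edge. Hence $\kappa\in K_i$, $n\ge2$, and $h_l:=(E_l^+)^{-1}E_{l+1}^-\in K_i$. If $s_l$ is the label of $E_l$, then
\begin{equation}\label{word}
\kappa=s_1h_1s_2\cdots h_{n-1}s_n\in K_i\setminus H_j,\qquad s_l\in\{a_i^{\pm1},b_i^{\pm1}\},\quad h_l\in K_i .
\end{equation}
Let $\Sigma(\kappa)$ be the sum of $\tau^nk(h_1)\cdots k(h_{n-1})$ over all $i$, all $n\ge2$ and all representations \eqref{word}. Put $\sigma=\sum_\kappa\Sigma(\kappa)$, which is finite by Lemma \ref{bubble} and \eqref{small}. Lemma \ref{cross} gives $k\le k*\Sigma*k$ on $H\setminus H_j$. Consequently
\begin{equation}\label{two}
k(H\setminus H_j)\le k(H)^2\sigma,\qquad k(K_i\setminus H_j)\le B\sigma .
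\end{equation}

If all the $h_l$ in \eqref{word} lie in $H_j$, then $\kappa$ has no lamp lit beyond position $n+3^j$. But it has one at a position at least $3^{j+1}$, so that $n\ge2\cdot3^j$. Otherwise some $h_l$ lies in $K_i\setminus H_j$. Separating the two cases and using \eqref{two} and \eqref{small}, we find
\[
\sigma\le3\sum_{n\ge2\cdot3^j}10^{-n}+3\sum_{n\ge2}(n-1)(4\tau)^nB^{\frac{n-2}2}\cdot B\sigma
\le\frac{10}3\,100^{-3^j}+\frac\sigma{27}.
\]
Thus $\sigma\le e^{-3^j}$, and \eqref{two} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{teo1}}
We use a necessary condition for global existence, of the kind introduced by Brezis and Cabr\'e \cite{BC}. It holds on any complete manifold.

\begin{lemma}\label{nec}
Let $u>0$ satisfy $u_t+Lu\ge c_0u^p$ on $M\times[0,\infty)$, and let $\varphi\ge0$ be bounded with compact support. Then there is $0\le\Psi_0\in C_c(M)$ such that
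\begin{equation}\label{bc}
\int_0^te^{-(t-s)L}\big(e^{-sL}\varphi\big)^p\,ds\le e^{-tL}\Psi_0\qquad\text{for all } t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Increasing $\varphi$, we may assume it smooth and nonzero. Let $\Omega\supset\supp\varphi$ be a smooth bounded domain, $L_\Omega$ the Dirichlet realization of $L$, and $y=e^{-tL_\Omega}\varphi$. The function $(y,u)\mapsto y^pu^{1-p}$ is convex and homogeneous of degree one. Hence
\[
(\partial_t+L)(y^pu^{1-p})\le p\Big(\frac yu\Big)^{p-1}(y_t+Ly)-(p-1)\Big(\frac yu\Big)^p(u_t+Lu)\le-c_0(p-1)y^p .
\]
Moreover $y^pu^{1-p}$ is nonnegative and vanishes on $\partial\Omega$. The maximum principle gives \eqref{bc} for $L_\Omega$, with $\Psi_0=\varphi^pu(0)^{1-p}/(c_0(p-1))$. Now let $\Omega$ exhaust $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Suppose that a nontrivial global solution exists. After a shift in time it satisfies the hypotheses of Lemma \ref{nec} on the surface $M$. In the case $N\ge3$, the product has the same $\lambda_1$ as $M$, and we first average over the torus using Jensen's inequality.

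Take $\varphi=\rho^{-1}\mathbf 1_D$. Multiply \eqref{bc} by $e^{-\eps t}/k(H)$, and integrate over $t>0$ and over $\bigcup_{h\in H}hD$ with respect to $\nu$. With $\phi$ as in \eqref{phi}, we get
\[
\int_0^\infty e^{-\eps t}\int_Mv^p\phi\,d\mu\,dt\le\int_M\Psi_0\phi\,d\mu .
\]
Uniformly in $\eps$, the function $\phi$ is bounded below on $\bigcup_hhD$ and bounded above on $\supp\Psi_0$. Let $\eps\to0$ and apply Jensen's inequality on each tile. Since $m_t(h)\le C_R$ and $p\le3/2$, it follows that
\begin{equation}\label{fin}
\int_0^\infty\sum_{h\in H}m_t(h)^{3/2}\,dt<\infty .
\end{equation}

We show that this is false. For small $\eps$, let $j$ be the least integer with $e^{-3^j}\le\eps^2$. Then $8^j\le9^j\le36\log^2(1/\eps)$. By Lemmas \ref{moment}, \ref{edge} and \ref{tail}, there is $c_1>0$ such that, for all small $\eps$,
\[
\int_0^\infty e^{-\eps t}\sum_{h\in H_j}m_t(h)\,dt=k(H_j)\ge\frac{c_R}\eps-C_R\ge\frac{3c_1}\eps .
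\]
By Lemma \ref{moment} with $\theta=0$, there is $A>1$ such that the times outside $I_\eps=[1/(A\eps),A/\eps)$ contribute at most $c_1/\eps$. Apply the same lemma with $\theta$ equal to $\pm\sqrt\eps$ times the basis vectors. It gives $A'$ such that the pairs $(h,t)$ with $t\in I_\eps$ and $|z(h)|>A'/\sqrt\eps$ contribute at most $c_1/\eps$. Both $A$ and $A'$ are independent of $\eps$.

The remaining pairs form a subset of $H_j\times I_\eps$ of measure at most $C_R\,\eps^{-3}\log^2(1/\eps)$, on which the integral of $m_t(h)$ is at least $c_1/\eps$. H\"older's inequality gives
\[
\int_{I_\eps}\sum_{h\in H}m_t(h)^{3/2}\,dt
\ge\Big(\frac{c_1}\eps\Big)^{3/2}\Big(C_R\,\eps^{-3}\log^2\frac1\eps\Big)^{-1/2}=\frac{c_R}{\log(1/\eps)} .
\]
For $\eps=A^{-2n}$ the intervals $I_\eps$ are disjoint. Summing over large $n$ contradicts \eqref{fin}.
\end{proof}

\section{Global existence}\label{glob}

In this section $M$ is an arbitrary covering with $\lambda>0$. The notation introduced in Section \ref{blow} is no longer in force.

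\subsection{The Green function at the bottom of the spectrum}

\begin{lemma}\label{green}
The function $G_0\chi$ is bounded, $|\nabla G_0\chi|\le CG_0\chi$, and
\[
\int_M(G_0\chi)^r\,d\mu\le\frac C{r-2}\qquad\text{for } 2<r\le3 .
\]
\end{lemma}

\begin{proof}
Let $0<\eps\le\lambda/2$. Constants will not depend on $\eps$ or $r$. As $G_\eps\chi\ge G_{\lambda/2}\chi\ge c\chi$, (F1) applies to $G_\eps\chi$. So its values on $\supp\chi_\gamma$ are comparable with $\langle G_\eps\chi,\chi_\gamma\rangle$, which is at most $\langle G_\eps\chi,\chi\rangle$ by the Cauchy--Schwarz inequality. We may thus put $a=1/\|G_\eps\chi\|_\infty$ and $g=aG_\eps\chi$. Then $g\in L^2(M)$ and
\[
0<g\le1,\qquad|\nabla g|\le Cg,\qquad(L+\eps)g=a\chi,\qquad g\ge c\ \text{ on }\supp\chi .
\]
Define
\[
k(\gamma)=\int g\chi_\gamma\,d\mu=\int g_\gamma\chi\,d\mu,\qquad Z(r)=\int g^r\,d\mu,\qquad S=\sum_\gamma g_\gamma^r .
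\]
By the gradient bound, $S(x)$ and $\sum_\gamma k(\gamma)^r$ are both comparable with $Z(r)$, uniformly in $x$. Moreover $-Z'(r)=\int g^r|\log g|\,d\mu$ is finite and positive for $r>2$. We estimate from both sides the quantity
\[
J=\sum_\gamma\int_M(gg_\gamma)^r|\nabla\psi^\gamma|^2\,d\mu,\qquad\psi^\gamma=\log\frac g{g_\gamma}.
\]

\emph{Step 1: supermultiplicativity.} Let $x\in\supp\chi_\beta$. On $\supp\chi_\beta$ we have $g\ge cg(x)\ge cg(x)g_\beta$. By (F3), $g\ge cg(x)g_\beta$ on all of $M$. Integrating against $\chi_\gamma$ and using the symmetry of $G_\eps$, we get
\begin{equation}\label{super}
k(\gamma)\ge cg(x)\int g_\gamma\chi_\beta\,d\mu\ge c\,g(x)g_\gamma(x)\qquad\text{for all } x\in M .
\end{equation}

\emph{Step 2: upper bound for $J$.} The vector field $gg_\gamma\nabla\psi^\gamma=g_\gamma\nabla g-g\nabla g_\gamma$ is integrable, and its divergence is $a(g\chi_\gamma-g_\gamma\chi)$. Let $T>0$. Testing with the truncation of $\psi^\gamma$ at the levels $\pm T$ gives
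\[
\int_{\{|\psi^\gamma|<T\}}gg_\gamma|\nabla\psi^\gamma|^2\,d\mu\le2aT\,k(\gamma).
\]
By \eqref{super}, the sets $\{|\psi^\gamma|<T\}$ therefore contribute to $J$ at most $CaT\sum_\gamma k(\gamma)^r\le CaTZ$. On their complements, $|\nabla\psi^\gamma|\le C$ and $|\log g|+|\log g_\gamma|\ge T$. So the complements contribute at most
\[
\frac CT\sum_\gamma\int(gg_\gamma)^r\big(|\log g|+|\log g_\gamma|\big)\,d\mu
=\frac{2C}T\int Sg^r|\log g|\,d\mu\le\frac CT\,Z|Z'| .
\]
Optimizing in $T$, we obtain
\begin{equation}\label{Jup}
J\le CZ\sqrt{a|Z'|}.
\end{equation}

\emph{Step 3: lower bound for $J$.} At each point, consider the mean $Y$ and the variance $\sigma^2$ of the vectors $\nabla\log g_\gamma$ with respect to the weights $g_\gamma^r/S$:
\[
Y=\sum_\gamma\frac{g_\gamma^r}S\nabla\log g_\gamma=\frac1r\nabla\log S,\qquad
\sigma^2=\sum_\gamma\frac{g_\gamma^r}S|\nabla\log g_\gamma|^2-|Y|^2 .
\]
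These objects, like $S$, descend to $M_0$. Unfolding the integral defining $J$, we find
\[
J=\int_{M_0}\sum_{\beta,\gamma}g_\beta^rg_\gamma^r\,|\nabla\log g_\beta-\nabla\log g_\gamma|^2\,d\mu=2\int_{M_0}S^2\sigma^2\,d\mu .
\]
The Laplacian of $S$ can be computed termwise, because $|\nabla g_\gamma^r|+|\Delta g_\gamma^r|\le Cg_\gamma^r$. Since $\Delta g_\gamma\le-\frac\lambda2g_\gamma$,
\[
\Delta\log S\le-\frac{r\lambda}2+r(r-1)(\sigma^2+|Y|^2)-r^2|Y|^2\le r\Big(2\sigma^2-\frac\lambda2\Big).
\]
Integration over the closed manifold $M_0$ gives $\int_{M_0}\sigma^2\,d\mu\ge\lambda\mu(M_0)/4$. As $\lambda>0$, this means that
\begin{equation}\label{Jlow}
J\ge cZ^2 .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{Jup} and \eqref{Jlow}, $(1/Z)'\ge c/a$ on $(2,3]$. Hence $Z(r)\le Ca/(r-2)$. Since $g\ge c$ on $\supp\chi$, we have $Z(3)\ge c$, and so $a\ge c$. Thus
\[
\|G_\eps\chi\|_\infty\le C,\qquad\int(G_\eps\chi)^r\,d\mu=a^{-r}Z(r)\le\frac C{r-2}.
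\]
The lemma follows by monotone convergence as $\eps\to0$.
\end{proof}

\begin{lemma}\label{station}
Let $2<r\le3$. There are $\eta,C_1>0$ with the following property. For every nonzero $b:\Gamma\to[0,\infty)$ with $\|b\|_{\ell^1}\le1$, there is a smooth function $w$ such that
\[
0<w\le C_1,\qquad Lw\ge\sum_\gamma b(\gamma)\chi_\gamma+\eta w^r .
\]
\end{lemma}

\begin{proof}
For $0\le\omega\in\ell^1(\Gamma)$ let $w^\omega=\sum_\gamma\omega(\gamma)G_0\chi_\gamma$, so that $Lw^\omega=\sum_\gamma\omega(\gamma)\chi_\gamma$. By Lemma \ref{green} and Minkowski's inequality,
\[
\|w^\omega\|_\infty+\|w^\omega\|_r\le C\|\omega\|_{\ell^1},\qquad|\nabla w^\omega|\le Cw^\omega .
\]
Hence the monotone map $\mathcal N(\omega)(\gamma)=\max_{\supp\chi_\gamma}(w^\omega)^r$ satisfies $\|\mathcal N(\omega)\|_{\ell^1}\le C_2\|\omega\|_{\ell^1}^r$. Take $\eta=2^{-r}/C_2$. The sequence $\omega_0=b$, $\omega_{n+1}=b+\eta\mathcal N(\omega_n)$ is nondecreasing and has norm at most $2$. So it converges in $\ell^1$ to a solution of $\omega=b+\eta\mathcal N(\omega)$. Since $\sum_\gamma\mathcal N(\omega)(\gamma)\chi_\gamma\ge(w^\omega)^r$, the function $w=w^\omega$ has the required properties.
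\end{proof}

\subsection{Proof of Theorem \ref{teo2}}

\begin{proof}
We may assume $s_0\le1$, $p\le2$ and $u_0\not\equiv0$. As $p>3/2$, there is an integer $n\ge1$ such that
\[
\beta:=(p-1)\frac n{n+1}>\frac12 .
\]
Put $r=1+2\beta\in(2,3)$, $\delta=\|u_0\|_1+\|u_0\|_\infty$ and $\varphi=u_0/\delta$. The constants below do not depend on $u_0$.

Let $w$ be given by Lemma \ref{station} with $b(\gamma)=\int\chi_\gamma e^{2\Delta}\varphi\,d\mu$. Define
\[
V=\eta w^{2\beta},\qquad\mathcal A=L-V,\qquad v(t)=e^{-t\mathcal A}\varphi .
\]
By (F2), $\mathcal Aw\ge c\,e^\Delta\varphi$. Since $V\le C$, we have $v(t)\le Ce^{t\Delta}\varphi\le C$ for $t\le1$. Therefore (F3) shows that $\mathcal A\ge0$ and that
\begin{equation}\label{int}
\int_1^\infty v(x,t)\,dt\le Cw(x).
\end{equation}
By (F2) and the spectral theorem, for $t\ge1$,
\begin{equation}\label{der}
\|\partial_t^nv(t)\|_\infty\le\|e^{-\mathcal A/2}\|_{L^2\to L^\infty}\,\|\mathcal A^ne^{-(t-1/2)\mathcal A}\varphi\|_2\le Ct^{-n}.
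\end{equation}
Taylor's formula and the equivalence of norms on polynomials of degree less than $n$ give, for $\ell>0$ and $y\in C^n([t,t+\ell])$,
\[
|y(t)|\le C\Big(\frac1\ell\int_t^{t+\ell}|y|\,ds+\ell^n\max_{[t,t+\ell]}|y^{(n)}|\Big).
\]
By \eqref{int} and \eqref{der}, it follows that $v(x,t)\le C\big(w(x)/\ell+(\ell/t)^n\big)$. The choice $\ell^{n+1}=w(x)t^n$ yields
\begin{equation}\label{point}
v(x,t)\le C\Big(\frac{w(x)}t\Big)^{\frac n{n+1}}\qquad\text{for } t\ge1 .
\end{equation}
Thus $v^{p-1}\le C(w/t)^\beta\le C(w^{2\beta}+t^{-2\beta})$ for $t\ge1$. Together with the bound for $t\le1$, this gives
\begin{equation}\label{key}
v\le C,\qquad v^{p-1}\le C\big(V+(1+t)^{-2\beta}\big)\qquad\text{on } M\times[0,\infty).
\end{equation}

Now set
\[
\bar u(x,t)=\delta\,v(x,t)\exp\int_0^t(1+s)^{-2\beta}\,ds .
\]
The exponential factor is bounded, because $2\beta>1$. We have $\bar u(0)=u_0$ and $\bar u\le C\delta$. By \eqref{key},
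\[
\bar u_t-\Delta\bar u-\lambda\bar u=\big(V+(1+t)^{-2\beta}\big)\bar u\ge c\,\delta^{1-p}\,\bar u^p .
\]
If $\delta$ is small, then $C\delta\le s_0$ and $c\,\delta^{1-p}\ge C_0$. By \eqref{upper}, $\bar u$ is then a bounded supersolution of \eqref{prob}. The comparison principle gives $0\le u\le\bar u$, so $u$ is global. By \eqref{point}, it tends to zero uniformly.
\end{proof}

\section{On amenable coverings and manifolds without symmetry}\label{last}

We first add the amenable case, which follows from known heat kernel bounds; compare \cite{Z}.

\begin{proof}[Proof of Corollary \ref{class}]
If $\Gamma$ is nonamenable, Theorem \ref{teo2} applies. Otherwise $\lambda_1(M)=0$, and by the theorems of Gromov and Varopoulos \cite[Chapter VI]{VSC}, transferred to $M$ as in \cite{CS}, there are two possibilities. Either $\Gamma$ is virtually $\Z^d$ with $d\le3$, large balls of radius $r$ have volume comparable with $r^d$, and the heat kernel satisfies two-sided Gaussian bounds; or the heat kernel is at most $Ct^{-2}$ for $t\ge1$.

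Let $v=e^{t\Delta}\chi$. In the second case, and in the first one when $p>1+2/d$, the function $\|v(t)\|_\infty^{p-1}$ is integrable. Then $\delta v\exp\int_0^t\|v(s)\|_\infty^{p-1}ds$ is a global supersolution for small $\delta$.

In the remaining case $v\ge ct^{-d/2}$ on a ball of radius $\sqrt t$ for $t\ge1$, and $p\le1+2/d$. So $\int_0^\infty\!\int_Mv^p\,d\mu\,dt=\infty$. If a nontrivial global solution existed, integrating \eqref{bc} over $M$ would show that this integral is finite.
\end{proof}

Finally, the covering assumption in Theorem \ref{teo2} cannot be replaced by the hypotheses of \cite{GMP}. Change the metric of $\mathbb H^N$ on a compact set, so that it contains a very large Euclidean ball. The new manifold has bounded geometry and is bi-Lipschitz to $\mathbb H^N$. Hence it is stochastically complete, has $\lambda_1>0$ and satisfies the Faber--Krahn inequality.

The essential spectrum is unchanged, so $\lambda_1$ is an eigenvalue, with a positive eigenfunction $\phi\in L^2$. If \eqref{model} had a nontrivial global solution, testing \eqref{bc} with $\phi$ would give
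\[
\int_0^\infty\!\!\int_M(e^{-tL}\varphi)^p\,\phi\,d\mu\,dt<\infty .
\]
This is impossible for $\varphi\not\equiv0$, since $e^{-tL}\varphi$ converges in $L^2$ to a positive multiple of $\phi$. On this manifold, therefore, all nontrivial solutions of \eqref{model} blow up for every $p>1$.

\end{document}
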